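# Scattering for the doubly critical quintic Schrödinger equation in a cigar-shaped trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite-energy solution of the defocusing quintic Schrödinger equation on $\mathbb R^3$, with harmonic confinement in two directions, is global and scatters. This equation is both energy-critical and mass-critical. We also prove scattering for its averaged system, with the sharp threshold in the focusing case. Using a recent Euclidean theorem of Su and Zhao, we obtain the scattering and blow-up dichotomy for the focusing equation.

## 1. Introduction

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$. Fix $\mu>-2$ and $\kappa=\pm1$, and put
$$H=-\Delta_y+|y|^2+\mu>0,\qquad L=H-\partial_z^2,\qquad F(u)=\kappa|u|^4u .$$
We study
$$i u_t=Lu+F(u). \tag{1}$$
The constant $\mu$ only changes the phase of $u$. The associated averaged, or resonant, equation is
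$$iv_t+v_{zz}=\mathcal F(v),\qquad \mathcal F=\frac2\pi\int_0^{\pi/2}F_\theta\,d\theta,\qquad F_\theta(f)=e^{i\theta H}F(e^{-i\theta H}f). \tag{2}$$

Let $\mathcal H^s$ be the space with norm $|f|_s=\|H^{s/2}f\|_{L^2(\mathbb R^2)}$ and inner product $\langle\cdot,\cdot\rangle_s$. The energy space is $B=\{f\in H^1(\mathbb R^3):yf\in L^2\}$, with
$$\|f\|_B^2=\mathcal N(f)+\|f_z\|_2^2,\qquad \mathcal N(f)=\int|f|_1^2\,dz .$$
Equation (1) conserves $S(f)=\frac12\|f\|_B^2+\frac\kappa6\|f\|_6^6$. Equation (2) conserves $\mathcal N$.

### Previous results

The known large-data scattering theorems for partial harmonic traps concern one confined direction and energy-subcritical powers.

- Intercritical powers were treated by Antonelli–Carles–Drumond Silva [1], Ardila–Carles [2] and Liu–Ma–Song–Zheng [17].
- Defocusing mass-critical powers were treated by Cheng–Guo–Guo–Liao–Shen [5] and Ma–Song–Zhang–Zhao–Zheng [18].

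Jao [13] proved energy-critical global existence in a full trap, where there is no scattering. Defocusing quintic scattering on $\mathbb R\times\mathbb T^2$ is due to Hani–Pausader [12] together with Cheng–Guo–Zhao [6].

Kawakami [14] proved scattering for the averaged equation with powers strictly between five and nine. For (2) he proved global existence in $B$, below the ground state in the focusing case, and left scattering open. The large-data dynamics of (1) is stated as an open problem in [14, §1.2] and in [18].

### New results

Solutions are understood in the Strichartz classes of Section 2. A solution of (1) *scatters* if it is global and $e^{itL}u(t)$ converges in $B$ as $t\to\pm\infty$.

**Theorem 1.** Let $\kappa=1$. For every $u_0\in B$, equation (1) has a unique global solution. It scatters, and $\|u\|_{L^4_tL^\infty_x}\le C(\|u_0\|_B)$.

In a uniformly rotating frame, this also gives scattering for the defocusing quintic equation in a constant magnetic field, for all data in $B$.

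For $f\in\mathcal H^1$ put $p(f)=\frac2\pi\int_0^{\pi/2}\|e^{-i\theta H}f\|_{L^6_y}^6\,d\theta$. If $\kappa=-1$, let $\mathcal N_*$ and $S_*$ be the largest constants such that, for all $f\in B$,
$$\int p(f)\,dz\le3\Big(\frac{\mathcal N(f)}{\mathcal N_*}\Big)^2\|f_z\|_2^2,\qquad \|f\|_6^6\le\frac{\|f\|_B^6}{(3S_*)^2}. \tag{3}$$
If $\kappa=1$, put $\mathcal N_*=S_*=\infty$.

**Theorem 2.** Let $v_0\in L^2_z\mathcal H^1$ and $\mathcal N(v_0)<\mathcal N_*$. The solution of (2) is global, and $e^{-it\partial_z^2}v(t)$ converges in $L^2_z\mathcal H^1$ as $t\to\pm\infty$. If $v_0\in B$, it converges in $B$. If $\kappa=-1$, every value $\mathcal N>\mathcal N_*$ is attained by a solution that blows up in finite time.

**Theorem 3.** Let $\kappa=-1$, $u_0\in B$ and $S(u_0)<S_*$.

1. If $\|u_0\|_B^2<3S_*$, the solution of (1) scatters.
2. If $\|u_0\|_B^2>3S_*$ and $zu_0\in L^2$, it blows up in finite time in both directions.

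Theorem 2 contains the missing quintic case of Kawakami's theorem; see §5.1. Theorems 1, 2 and 3(2) use only published results. Theorem 3(1) also uses (R2) below, which is at present a preprint.

### Results used

**(R1)** (Colliander–Keel–Staffilani–Takaoka–Tao [8].) For $\kappa=1$, the strong solution of $iU_t+\Delta U=F(U)$ with datum $\phi\in\dot H^1(\mathbb R^3)$ is global, and $e^{-it\Delta}U(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.

**(R2)** (Su–Zhao [20, Theorem 1.1]; see also Chung–Han [7].) The same holds for $\kappa=-1$ if $\|\nabla\phi\|_2<\|\nabla W\|_2$ and $\frac12\|\nabla\phi\|_2^2-\frac16\|\phi\|_6^6<\frac13\|\nabla W\|_2^2$. Here $W=(1+|x|^2/3)^{-1/2}$.

**(R3)** (Profile decomposition [4, 16].) Call $gf(z)=\lambda^{-1/2}e^{i\xi z}f((z-z_0)/\lambda)$ a *frame*. A bounded sequence in $L^2(\mathbb R)$ has a subsequence with
$$\phi_n=\sum_{j\le J}g_n^je^{is_n^j\partial_z^2}\phi^j+r_n^J .$$
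Here $\phi^j$ is the weak limit of $e^{-is_n^j\partial_z^2}(g_n^j)^{-1}\phi_n$, and $\sum\|\phi^j\|_2^2\le\limsup\|\phi_n\|_2^2$. Products of the free evolutions of distinct profiles tend to zero in $L^3_{t,z}$. Finally, $\lim_J\limsup_n\|e^{it\partial_z^2}r_n^J\|_{L^6_{t,z}}=0$.

We also use Hilbert-valued Strichartz estimates and local smoothing on $\mathbb R$; the Christ–Kiselev, Aubin–Lions–Simon and Brezis–Lieb lemmas; and the equivalence $|f|_s\sim\|f\|_{H^s}+\||y|^sf\|_2$ for $s\ge0$.

### Method

The three concentration regimes are those of Hani–Pausader [12]. A global $L^\infty_y$ Strichartz estimate makes the critical local theory elementary. We never construct nonlinear profiles for (1). Instead we take a weak limit at a shortest unit interval and subtract a piece of its outgoing radiation. This is a variant of Bourgain's induction on energy [3].

For (2) we use the minimal counterexample method [15, 21] and Dodson's strategy [9, 10]. His long-time Strichartz spaces are replaced by a single integral, controlled by a bilinear virial argument in the spirit of Planchon–Vega [19]. Another recent approach to mass-critical Hamiltonian systems appears in [22]; we do not use it.

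## 2. Linear estimates and local theory

**Lemma 1.**

(a) If $\frac2a+\frac1b=\frac12$ and $2<b\le\infty$, then $\|e^{-itL}f\|_{L^a_tL^b_zL^\infty_y(\mathbb R\times\mathbb R^3)}\lesssim\|f\|_B$.

(b) $\|e^{-i\theta H}f\|_{L^4([0,\pi/2];L^\infty_y)}\lesssim|f|_{1/2}$.

(c) For $N\ge1$, the function $t\mapsto\|e^{-itL}e^{-L/(2N^2)}f\|_{L^\infty_x}$ has norm $O(N^{1/2}\|f\|_2)$ in $L^2(\mathbb R)+L^4(\mathbb R)$.

*Proof.* For $s>0$, Mehler's formula gives
$$\|e^{-(s+it)H}\|_{L^1\to L^\infty}\lesssim \frac{e^{-\mu s}}{|\sinh2(s+it)|}\lesssim\frac{e^{-cs}}{s+|\sin2t|}. \tag{4}$$
For $e^{-(s+it)L}$ there is an extra factor $(s+|t|)^{-1/2}$. Counting periods shows that, for $\pi/2$-periodic $g$,
$$\big\||t|^{-1/q}g\,1_{|t|>\pi/4}\big\|_{L^{q,\infty}}\lesssim\|g\|_{L^q(0,\pi/2)}. \tag{5}$$

(a) Factor $e^{-sH/2}$ out of $e^{-(s+it)L}$ on both sides. By (4), the norm of $e^{-(s+it)L}$ from $L^2_zL^1_y$ to $L^2_zL^\infty_y$ is then $O(e^{-cs}/s)$. Let $\vartheta=1-2/b$. Interpolating and integrating in $s$, we find that $L^{-1}e^{-itL}:L^{b'}_zL^1_y\to L^b_zL^\infty_y$ has norm at most a constant times
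$$\int_0^\infty \frac{e^{-cs}s^{\vartheta-1}\,ds}{(s+|\sin2t|)^{\vartheta}(s+|t|)^{\vartheta/2}}\lesssim|t|^{-\vartheta/2}\Big(1+1_{|t|>\pi/4}\log\frac1{|\sin2t|}\Big).$$
By (5) this lies in $L^{a/2,\infty}$. The weak Young inequality and $TT^*$ give (a).

(b) By (4), the kernel of $H^{-1/2}e^{-i\theta H}=c\int_0^\infty s^{-1/2}e^{-(s+i\theta)H}ds$ is $O(|\sin2\theta|^{-1/2})$. Conclude in the same way.

(c) The $TT^*$ kernel is $O\big((N^{-2}+|\sin2t|)^{-1}(N^{-2}+|t|)^{-1/2}\big)$. On $|t|\le\pi/4$ this has $L^1$ norm $O(N)$. On the complement it has $L^{2,\infty}$ norm $O(N)$, by (5). Hence
$$\|T^*G\|_2^2\lesssim N\big(\|G\|_{L^2_tL^1_x}^2+\|G\|_{L^{4/3}_tL^1_x}^2\big),$$
which is dual to (c). ∎

**Function spaces.** Define
$$\|f\|_Y=\|f\|_{L^{10}_zL^\infty_y}+\|f\|_{L^{10}_z\mathcal H^1}+\|f_z\|_{L^{10}_z\mathcal H^0},$$
$$X=L^5_tY,\qquad Z=L^5_tL^{10}_zL^\infty_y,\qquad X_s=L^5_tL^{10}_z\mathcal H^s .$$
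Lemma 1(a), the one-dimensional Strichartz estimates and Hölder's inequality give
$$\|e^{-itL}f\|_X\lesssim\|f\|_B,\qquad \|f_1\cdots f_5\|_B\lesssim\prod\|f_i\|_Y,\qquad \|F(u)\|_{L^1_tB}\lesssim\|u\|_Z^4\|u\|_X .$$
For the five-linear form of $\mathcal F$, Lemma 1(b) and the fractional product rule give
$$|\mathcal F(f_1,\dots,f_5)|_s\lesssim\sum_i|f_i|_s\prod_{k\ne i}|f_k|_{1/2},\qquad 0\le s\le1. \tag{6}$$
For $s=0$, any single term of the sum suffices.

A solution of (1) belongs to $C_tB\cap X$ on compact intervals. A solution of (2) belongs to $C_tL^2_z\mathcal H^1\cap X_1$ on compact intervals. The contraction principle and subdivision of time give the following facts.

- Both equations are locally well-posed, and small data give global spacetime bounds.
- For bounded data, a $Z$ bound for $u$ gives bounds for $u$ in $X$ and for $F(u)$ in $L^1_tB$. An $X_{1/2}$ bound for $v$ gives bounds for $v$ in $X_1$ and for $\mathcal F(v)$ in $L^1_tL^2_z\mathcal H^1$, and also in $L^1_tB$ if $v_0\in B$.
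- Consequently, a finite $Z$ norm (respectively $X_{1/2}$ norm) on the forward lifespan implies forward global existence and scattering.

**Stability.** Let $u$ solve (1) on $I\ni t_0$. Let $\tilde u$ solve it with an error $e$, and let $\|\tilde u\|_{X(I)}\le A$. If
$$\eta=\|e^{-i(t-t_0)L}(u-\tilde u)(t_0)\|_{X(I)}+\|e\|_{L^1(I;B)}$$
is small in terms of $A$, then $\|u-\tilde u\|_{X(I)}\le C(A)\eta$. Indeed, Duhamel's formula gives
$$\|u-\tilde u\|_{X([t_0,t])}\lesssim\eta+\int_{t_0}^t(\|\tilde u\|_Y+\|u-\tilde u\|_Y)^4\|u-\tilde u\|_Y ,$$
and one applies a continuity argument on subintervals where $\tilde u$ is small in $X$. The same proof gives stability for (2) in $X_s$, for $s=\frac12$ and $s=1$, with errors in $L^1_tL^2_z\mathcal H^s$.

**Structure of (2).** The operator $e^{-i\pi H/2}$ is a phase times the reflection in $y$. So $F_\theta$ is $\pi/2$-periodic, and $p(e^{-i\theta H}f)=p(f)$. Since $\kappa\,dp(f)h=6\operatorname{Re}\langle\mathcal F(f),h\rangle_0$, we obtain, as in [14],
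$$\operatorname{Im}\langle\mathcal F(f),f\rangle_0=\operatorname{Im}\langle\mathcal F(f),f\rangle_1=0. \tag{7}$$
Thus $\|v\|_2$ and $\mathcal N(v)$ are conserved. For data in $B$, so is the energy $\frac12\|v_z\|_2^2+\frac\kappa6\int p(v)$. By (6), $p(f)\lesssim|f|_0^4|f|_1^2$, and hence $\int p(v)\lesssim\mathcal N(v)^2\|v_z\|_2^2$.

Equation (2) is invariant under time translation and under the translations, Galilean boosts and $L^2$ scalings in $z$. Both equations are invariant under $u\mapsto\bar u(-t)$.

**Lemma 2.** Let $v_n$, defined on $I\ni0$, solve either (2) or
$$i\partial_tv_n+\partial_z^2v_n=F_{\tau_nt}(v_n),\qquad\tau_n\to\infty .$$
Suppose the right sides are bounded in $L^1_tL^2_z\mathcal H^1$, and $v_n(0)\rightharpoonup\phi$ in $L^2_z\mathcal H^1$. Then the solution $v$ of (2) with datum $\phi$ exists on $I$. Moreover $v_n\to v$ in $L^5_{\rm loc}(I\times\mathbb R;\mathcal H^{4/5})$, and $v_n(t)\rightharpoonup v(t)$ for every $t$.

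*Proof.* The sequence is bounded in $X_1\cap L^6_{t,z}\mathcal H^1$. So its high Hermite modes are uniformly small in $L^6_{t,z}\mathcal H^{4/5}$. Each Hermite coefficient is locally bounded in $L^2_tH^{1/2}_z$ by local smoothing, and its time derivative is locally bounded in $L^1_tH^{-2}_z$. By Aubin–Lions–Simon and interpolation, a subsequence converges in $L^5_{\rm loc}\mathcal H^{4/5}$ to some $v\in X_1$.

Since $\mathcal H^{4/5}\subset L^{10}_y$,
$$|F_\theta(f)-F_\theta(g)|_0\lesssim(|f|_{4/5}+|g|_{4/5})^4|f-g|_{4/5}.$$
We may therefore replace $v_n$ by $v$ in the right sides, up to $o(1)$ in $L^1_{\rm loc}\mathcal H^0$. By periodicity, $F_{\tau_nt}(v)\to\mathcal F(v)$ in distributions: check this for step functions and approximate. The right sides are bounded in $L^{6/5}_{t,z}\mathcal H^0$, so they converge weakly there. Now pass to the weak limit in Duhamel's formula. Uniqueness gives convergence of the whole sequence. ∎

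**Lemma 3.** Let $f_n:J_n\times\mathbb R\to\mathbb C$ satisfy
$$\|f_n\|_{L^\infty_tL^2_z}+\|(i\partial_t+\partial_z^2)f_n\|_{L^1_tL^2_z}\lesssim1,\qquad\|f_n\|_{L^5_tL^{10}_z}\gtrsim1 .$$
Along a subsequence there are $t_n\in J_n$ and frames $g_n$ with $\lambda_n^2\lesssim|J_n|$ such that $g_n^{-1}f_n(t_n)$ has a nonzero weak limit.

*Proof.* Interpolation with $L^4_tL^\infty_z$ gives $\|f_n\|_6\gtrsim1$. Suppose the conclusion fails. Cut $J_n$ into $k$ intervals on which the forcing is $O(1/k)$. On each such interval $J_n'$, the function $f_n$ is within $O(1/k)$ of a free wave in $L^\infty_tL^2_z\cap L^6_{t,z}$. Apply (R3) to this wave.

For each profile, we may assume that the endpoints of $s_n^j+(\lambda_n^j)^{-2}J_n'$ converge in $[-\infty,\infty]$. If the two limits coincide, the profile contributes $o(1)$ to $L^6(J_n'\times\mathbb R)$. Otherwise $(\lambda_n^j)^2\lesssim|J_n|$. In that case, at suitable times in $J_n'$ and in suitable frames of scale $\lambda_n^j$, the free wave has a weak limit of norm $\|\phi^j\|_2$. The corresponding limit of $f_n$ is zero, so $\|\phi^j\|_2\lesssim1/k$.

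It follows that $\limsup\|f_n\|^6_{L^6(J_n'\times\mathbb R)}\lesssim k^{-4}$. Summing over the $k$ intervals gives $1\lesssim k^{-3}$, which is false for large $k$. ∎

## 3. An interaction Morawetz estimate

Fix a nonzero real even Schwartz function $\psi_0$ with spectrum in $[-\frac14,\frac14]$, and put $\chi=\langle\cdot\rangle^{-2}*\psi_0^2$. Then $\chi$ is even and has spectrum in $[-\frac12,\frac12]$. Also $\chi\sim\langle z\rangle^{-2}$ and $|\chi'|+|\chi''|\lesssim\chi$. Let $\sigma$ be the odd function with $\sigma'=\chi^2*\chi^2$. It is bounded and has spectrum in $[-1,1]$.

Let $u\in C(I;B)$ solve either (1), or (2) with an extra term $\mathcal E\in L^1_tH^1_z\mathcal H^0$ on the right. In the case of (1), take $\mathcal E=0$ and read $p(f)$ as $\int|f|^6dy$ in this section. Put $\rho=|u|_0^2$ and $j=2\operatorname{Im}\langle u_z,u\rangle_0$. The local conservation laws are
$$\rho_t+j_z=e_1,\qquad j_t+\Theta_z=e_2,\qquad\Theta=4|u_z|_0^2-\rho_{zz}+\tfrac43\kappa p(u),$$
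where $e_1=2\operatorname{Im}\langle\mathcal E,u\rangle_0$ and $e_2=2\operatorname{Re}(\langle\mathcal E,u_z\rangle_0-\langle\mathcal E_z,u\rangle_0)$. They hold in distributions, by smoothing the datum and the full forcing term. When $\mathcal E=0$ and $zu_0\in L^2$, they give the virial identity
$$\frac{d^2}{dt^2}\|zu\|_2^2=8\|u_z\|_2^2+\tfrac83\kappa\int p(u). \tag{8}$$

The next lemma is a version of the localized estimates of Dodson [10] and Dodson–Murphy [11]. A change of variable removes the usual cutoff error in the potential energy.

**Lemma 4.** Suppose $\mathcal N(u(t))\le A$ on $I$. Suppose also that, for some $\delta\in(0,1)$,
$$-\kappa\int p(f)\le3(1-\delta)\|f_z\|_2^2\quad\text{whenever }\mathcal N(f)\le A .$$
Then, for every positive Lipschitz function $\nu(t)$,
$$\int_I\nu\|\rho\|_{L^\infty_z}^2\,dt\lesssim_{A,\delta}\sup_{t\in I}\inf_{\xi\in\mathbb R}\|u_z-i\xi u\|_2+\int_I\Big(\nu^3+\frac{\nu'^2}{\nu^3}\Big)dt+\int_I|\mathrm{Err}|\,dt,$$
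where $\mathrm{Err}=\iint\sigma(\nu(z-z'))\,[e_2(z)\rho(z')+j(z)e_1(z')]\,dz\,dz'$.

*Proof.* Let $\mathcal M=\iint\sigma(\nu(z-z'))j(z)\rho(z')$. Since $\sigma$ is odd, $j$ may be replaced by $j-2\xi\rho$. Thus $|\mathcal M|\lesssim\inf_\xi\|u_z-i\xi u\|_2$.

Put $\chi_r(z)=\chi(\nu z-r)$, so that $\sigma'(\nu(z-z'))=\int\chi_r(z)^2\chi_r(z')^2dr$. Choose $\xi_r$ with $\int\chi_r^2(j-2\xi_r\rho)\,dz=0$, and set
$$M_r=\int\chi_r^2\rho\,dz,\qquad D_r=\int\chi_r^2|u_z-i\xi_ru|_0^2\,dz .$$
Then $\sup_rM_r+\int M_r\,dr\lesssim1$. Differentiation gives $\mathcal M'=\mathrm I+\mathrm{II}+\mathrm{Err}$, where
$$\mathrm I=\nu\int M_r\Big(4D_r-\int(\chi_r^2)''\rho\,dz+\tfrac43\kappa\int\chi_r^2p(u)\,dz\Big)dr,$$
$$\mathrm{II}=\frac{\nu'}\nu\int M_r\int(\nu z-r)\chi_r^2(j-2\xi_r\rho)\,dz\,dr .$$

Introduce the variable $\zeta=\int_0^z\chi_r^{-1}$, and let $f(\zeta)=\chi_r^{1/2}e^{-i\xi_rz}u(z)$. Then
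$$\mathcal N(f)=\mathcal N(u),\qquad\int p(f)\,d\zeta=\int\chi_r^2p(u)\,dz,\qquad\|f_\zeta\|_2=\big\|\chi_r(u_z-i\xi_ru)+\tfrac12\chi_r'u\big\|_2 .$$
The hypothesis applied to $f$ gives $\mathrm I\ge2\delta\nu\int M_rD_r\,dr-C\nu^3$.

We have $|j-2\xi\rho|\le2|u|_0|u_z-i\xi u|_0$ and $\int r^2\chi(r)^2dr<\infty$. So Cauchy–Schwarz gives $|\mathrm{II}|\le\delta\nu\int M_rD_r\,dr+C\nu'^2\nu^{-3}$. Finally,
$$\|\rho\|_\infty^2\lesssim\int\|\chi_r^2\rho\|_\infty^2\,dr\lesssim\int M_r(D_r+\nu^2M_r)\,dr .$$
Combine these estimates and integrate in time. ∎

## 4. Proof of Theorem 2

If $\kappa=-1$, the optimality in (3) gives Schwartz data of negative energy with any prescribed $\mathcal N>\mathcal N_*$. These blow up by (8).

Let $\mathcal N_c>0$ be the supremum of those $a$ for which all solutions with $\mathcal N\le a$ obey a uniform $X_{1/2}$ bound. We assume $\mathcal N_c<\mathcal N_*$ and derive a contradiction. In this section, a *unit interval* is one on which the $X_{1/2}$ norm equals $1$.

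### 4.1. A minimal solution

**Step 1.** Let $v_n$ be solutions on $I_n\ni0$ with $\limsup\mathcal N(v_n)\le\mathcal N_c$ and $\|v_n\|_{X_{1/2}(I_n)}\to\infty$. We claim that if $v_n(0)\rightharpoonup\phi\ne0$, then $\mathcal N(\phi)=\mathcal N_c$, so that the convergence is strong.

Otherwise both $\mathcal N(\phi)$ and $\limsup\mathcal N(v_n(0)-\phi)$ are less than $\mathcal N_c$. The solutions $V$ and $w_n$ with data $\phi$ and $v_n(0)-\phi$ are then global and bounded in $X_1$. By Lemma 2, $w_n\to0$ in $L^5_{\rm loc}\mathcal H^{1/2}$. Approximating $|V|_{1/2}$ by bounded functions of compact support shows that $|V|_{1/2}|w_n|_{1/2}\to0$ in $L^{5/2}_tL^5_z$. By (6), $V+w_n$ solves (2) up to $o(1)$ in $L^1_tL^2_z\mathcal H^{1/2}$. Stability now bounds $v_n$ in $X_{1/2}$, a contradiction.

**Step 2.** For such a sequence, let $J_n$ be unit intervals such that the norm of $v_n$ tends to infinity on both sides of $J_n$. The $X_1(J_n)$ norms are bounded. Hence, along a subsequence, one fixed Hermite coefficient satisfies the hypotheses of Lemma 3. After applying symmetries, Step 1 shows that $0\in J_n$ and $v_n(0)$ converges strongly.

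Let $V$ be the maximal solution with the limiting datum. By stability, $V$ has infinite norm in both time directions, and $v_n\to V$ in $C_tL^2_z\mathcal H^1\cap X_1$ on compact parts of its lifespan. Since $V(t)\neq0$ for all $t$, the intervals $J_n$, and each of the unit intervals following them, converge to unit intervals of $V$.

**Step 3.** The definition of $\mathcal N_c$ and Step 2 produce such a $V$. Partition its lifespan into unit intervals indexed by $\mathbb Z$. Choose a shortest one among the indices $|k|\le n$. After a subsequence and time reversal, its index is at most $0$. Apply Step 2 to these intervals and rescale.

We obtain a solution $v$ with $\mathcal N(v)=\mathcal N_c$ and infinite norm in both directions. It has consecutive unit intervals $J_k=[t_k,t_{k+1}]$, $k\ge0$, with $t_0=0$ and
$$N_k:=|J_k|^{-1/2}\le1 .$$

Let $\xi_k$ be a median of the density $|\hat v(t_k,\xi)|_0^2$, where the Fourier transform is in $z$. Use the symmetries to send $J_k$ to $[0,1]$, and to send $\xi_k$ and a median of $|v(t_k,z)|_0^2$ to zero. Medians stay bounded along a strongly convergent sequence with nonzero limit. So Step 2, applied to arbitrary sequences $J_{k_n}$, shows that the normalized solutions are precompact in $C([0,1];L^2_z\mathcal H^1)$. Together with the convergence of the following intervals, this gives:

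- **(i)** $N_{k+1}\sim N_k$ and $|\xi_{k+1}-\xi_k|\lesssim N_k$.
- **(ii)** For $t\in J_k$, the part of $v(t)$ at frequencies $|\xi-\xi_k|\ge RN_k$ has $L^2_z\mathcal H^1$ norm at most $\omega(R)$, where $\omega(R)\to0$ as $R\to\infty$.
- **(iii)** For $t\in J_k$, half of $\int|v(t)|_0^2\,dz$ lies in an interval of length $O(1/N_k)$.

### 4.2. A high-frequency estimate

In §4.2 and §4.3, $|\cdot|$ means $|\cdot|_1$, and Lebesgue norms of solutions are $\mathcal H^1$-valued. Fix an even smooth function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_\lambda$ have symbol $\varphi(\xi/\lambda)$, and let $Q_\lambda=1-P_\lambda$. On a compact time interval $I$ define
$$\mathcal A(\lambda)=\sup_{h\in\mathbb R}\int_I\!\int|Q_\lambda v(t,z)|^2\,|v(t,z+h)|^4\,dz\,dt .$$
Let $m_1,\dots,m_6$ be finite measures on $\mathbb R$. Minkowski's and Hölder's inequalities give
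$$\iint\prod_{i=1}^2|m_i*Q_\lambda v|\prod_{i=3}^6|m_i*v|\le\mathcal A(\lambda)\prod_{i=1}^6\|m_i\|. \tag{9}$$
In particular $\|Q_\lambda v\|_6^6\lesssim\mathcal A(\lambda)$.

The function $u=P_{16\lambda}v$ solves (2) with the error $\mathcal E=P_{16\lambda}\mathcal F(v)-\mathcal F(u)$. For $i,k,s\in\{0,1\}$ we claim
$$\big\|P_\lambda\langle\partial_z^i\mathcal E,\partial_z^ku\rangle_s\big\|_{L^1(I\times\mathbb R)}\lesssim\lambda^{i+k}\mathcal A(\lambda). \tag{10}$$
To see this, expand the six-linear expression using $v=P_\lambda v+Q_\lambda v$. Terms with at least two high factors are covered by (6) and (9). In the remaining terms, five input frequencies and the output frequency are at most $2\lambda$. All six input frequencies, and the frequency of the quintic expression, are then at most $14\lambda$. The symbol of $\mathcal E$ vanishes there.

Put $\beta=\lambda^{-1}\|P_\lambda v\|^2_{L^\infty(I\times\mathbb R)}$. Let $\underline m$ and $\overline m$ be the infimum and supremum over $I$ of $\|Q_{64\lambda}v(t)\|_2^2$.

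**Lemma 5.** If $\mathcal A(\lambda)\le A_0$, then
$$\mathcal A(64\lambda)\lesssim\beta+\overline m^{1/6}, \tag{11}$$
$$\mathcal A(64\lambda)+\overline m\lesssim\underline m+\big(\beta+\mathcal A(\lambda)^{2/3}\big)\mathcal A(\lambda). \tag{12}$$
The constants depend on $A_0$ and $\mathcal N(v)$, but not on $I$ or $\lambda$.

*Proof.* Rescale to $\lambda=1$. Write $\mathcal A=\mathcal A(1)$, and let $\mathcal R$ be the right side of (12). Then $\beta+\mathcal R\lesssim1$.

*A weighted smoothing estimate.* With $u=P_{16}v$, put
$$\varrho=\chi^2*|u|^2,\qquad\Xi=\chi^2*2\operatorname{Im}\langle u_z,u\rangle_1 .$$
Since $P_1v=P_1u$, Cauchy–Schwarz gives $|P_1v|^2\lesssim\varrho$. By (7), (10) and $P_1(\chi^2)=\chi^2$, we have $\varrho_t+\Xi_z=e$ with $\|e\|_{L^1_{t,z}}\lesssim\mathcal A$.

For every translate $\tilde\chi$ of $\chi$,
$$\int\tilde\chi^2\operatorname{Im}\langle w_z,w\rangle_1=\int\operatorname{Im}\langle(\tilde\chi w)_z,\tilde\chi w\rangle_1 .$$
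By Plancherel, this gives $|\Xi|\le65\varrho$. If $w$ has frequencies in $\pm[64,\infty)$, it also gives $\pm2\int\varrho\operatorname{Im}\langle w_z,w\rangle_1\ge127\int\varrho|w|^2$.

Let such a $w$ solve $iw_t+w_{zz}=f\in L^1_tL^2_z$. The weight $a=\int_{-\infty}^z\varrho$ is bounded, and
$$\frac d{dt}\int a|w|^2=\int\Big(-\Xi+\int_{-\infty}^ze\Big)|w|^2+2\int\varrho\operatorname{Im}\langle w_z,w\rangle_1+2\int a\operatorname{Im}\langle f,w\rangle_1 .$$
The same argument applies to translates of $a$. Integrating in time, we get
$$\sup_h\iint\varrho(t,z+h)|w|^2\lesssim\|w\|_{L^\infty_tL^2_z}^2+\iint|f||w|. \tag{13}$$
This computation is valid for bounded frequencies, and (13) follows in general by approximation.

*Application to $v$.* Let $Q^\pm=1_{\pm\xi>0}Q_{64}$ and $w=Q^\pm v$. Since $Q^\pm\mathcal F(P_1v)=0$, the forcing is $f=Q^\pm(f_1+f_2)$, where
$$f_1+f_2=\mathcal F(v)-\mathcal F(P_1v),\qquad|f_1|\lesssim|Q_1v|^5,\qquad|f_2|\lesssim|P_1v|^4|Q_1v| .$$
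By (9) and $|P_1v|^2\lesssim\varrho$,
$$\|f_1\|_{6/5}^2\lesssim\mathcal A^{5/3},\qquad\|\varrho^{-1/2}f_2\|_2^2\lesssim\beta\mathcal A .$$

For free waves, (13) gives $\|\varrho^{1/2}e^{it\partial_z^2}Q^\pm\phi\|_{L^2(I\times\mathbb R)}\lesssim\|\phi\|_2$. Combine the dual of this bound with the Strichartz estimates. The Christ–Kiselev lemma applies because the output time exponents below exceed $2$. Starting Duhamel's formula at a time where $\underline m$ is attained, we obtain
$$\|w\|^2_{L^\infty_tL^2_z\cap L^6_{t,z}\cap L^5_tL^{10}_z}\lesssim\mathcal R .$$

The operator $Q^\pm$ is bounded on $L^{6/5}$. Its symbol has bounded derivatives, so it is bounded on $L^2(\tilde\chi^2dz)$, uniformly over translates. By averaging and duality it is bounded on $L^2(\varrho\,dz)$ and $L^2(\varrho^{-1}dz)$. Therefore
$$\iint|f||w|\lesssim\mathcal R+\mathcal R^{1/2}\|\varrho^{1/2}w\|_2 .$$
The last norm is finite since $I$ is compact. Absorbing it in (13) gives $\sup_h\iint\varrho(t,z+h)|w|^2\lesssim\mathcal R$.

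Finally $|v|^4\lesssim\beta\varrho+|Q_1v|^4$, so
$$\mathcal A(64)\lesssim\beta\mathcal R+\mathcal A^{2/3}\sum_\pm\|Q^\pm v\|_6^2 .$$
This proves (12). It also proves (11), because $\|w\|_6\le\|w\|_{L^\infty_tL^2_z}^{1/6}\|w\|_{L^5_tL^{10}_z}^{5/6}$. ∎

### 4.3. The long-time estimate

A *block* is a union $G=J_i\cup\dots\cup J_l$. Put $K(G)=\sum_{k=i}^lN_k$. On $G$, define $\mathcal A,\beta,\underline m,\overline m$ with the cutoffs centred at $\xi_i$. Lemma 5 still holds, by Galilean invariance.

**Lemma 6.** There is a decreasing function $\varepsilon(\Gamma)\to0$ such that, for all large $\Gamma$, all blocks $G$ and $\lambda=\Gamma K(G)$,
$$\mathcal A(\lambda)\le\varepsilon(\Gamma),\qquad\mathcal A(64\lambda)+\overline m\le C\underline m+\varepsilon(\Gamma)\mathcal A(\lambda). \tag{14}$$

*Proof.* By (i), $N_k+|\xi_k-\xi_i|\lesssim K(G)$ on $G$. By (ii), $\overline m\to0$ as $\Gamma\to\infty$, uniformly in $G$. The same holds for $\beta$: split at frequency $\Gamma^{1/2}K(G)$ and use Bernstein's inequality.

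On a single unit interval, the $L^6$ Strichartz bound gives $\mathcal A(\lambda)\le A_1$, with $A_1$ independent of the interval, of $\lambda$ and of the centre. We prove that $\mathcal A(\lambda)\le A_1$ whenever $\lambda\ge\Gamma_0K(G)$, for a large constant $\Gamma_0$. The proof is by induction on the number of intervals in $G$.

Split $G$ greedily into at most $512$ smaller blocks $G'$, each of which is a single interval or has $K(G')\le K(G)/256$. On each $G'$ we know $\mathcal A(\lambda/256)\le A_1$.

For large $\Gamma_0$, the centres of $G$ and $G'$ differ by at most $\lambda/128$. The symbol of $Q_{\lambda/256}$ for $G'$ then equals $1$ on the support of the symbol of $Q_{\lambda/64}$ for $G$. By (9) and summation over $G'$, we get $\mathcal A(\lambda/64)\le CA_1$ on $G$, with an absolute constant $C$.

Now apply (11) at frequency $\lambda/64$, with $A_0=CA_1$. It gives $\mathcal A(\lambda)=o(1)$ as $\lambda/K(G)\to\infty$, uniformly in $G$. This closes the induction and proves the first bound in (14). The second follows from (12). ∎

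### 4.4. The minimal solution does not exist

Boost so that $\xi_0=0$. Let $G_n=[0,t_n]$ and $K_n=K(G_n)$.

**Case 1: $K_n$ is bounded.** Then $N_k\to0$ and $\xi_k\to\xi_\infty$. For fixed large $\lambda$, (ii) shows that $\underline m\to0$ on $G_n$ as $n\to\infty$. So (14) holds on $[0,\infty)$ with $\underline m=0$. Iterating it, $\mathcal A$ and $\overline m$ decay faster than every power of $\lambda=64^l$. Hence $v\in L^\infty([0,\infty);H^2_z\mathcal H^1)$.

Boost again so that $\xi_\infty=0$. By (ii), $\|Q_rv(t)\|_2\to0$ for every $r>0$. With the $H^2_z$ bound this gives $\|v_z(t)\|_2\to0$. Since $\mathcal N_c<\mathcal N_*$, the conserved energy is comparable to $\|v_z\|_2^2$. So $v=0$, a contradiction.

**Case 2: $K_n\to\infty$.** Let $\alpha(\Gamma)=\limsup_n\mathcal A(\Gamma K_n)$, computed on $G_n$. For fixed large $\Gamma$, (ii) and $N_k\le1$ show that $\overline m\to0$ as $n\to\infty$. By (14), $\alpha(64\Gamma)\le\varepsilon(\Gamma)\alpha(\Gamma)$. Hence
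$$\Gamma\alpha(\Gamma)\to0\quad\text{along }\Gamma=64^l. \tag{15}$$

We smooth the sequence $N_k$, following an idea of Dodson [10]. For an integer $q\ge1$ let
$$b_k=\max_{i\ge0,\ i\le k\le i+q}\ \ \min_{i\le l\le i+q}N_l .$$
This sequence has three properties.

1. By (i), $c_qN_k\le b_k\le N_k$.
2. If $b_{k+1}\ne b_k$, then $b_k\sim b_{k+1}\sim N_k$, uniformly in $q$. Indeed, suppose $b_{k+1}<b_k$. An optimal window for $k$ must end at $k$. Shifting it one step gives $N_{k+1}=b_{k+1}<b_k\le N_k$. The other case is symmetric.
3. We have $\sum_{k<n}|b_{k+1}-b_k|\le2+\frac2q\sum_{k<n}b_k$. Indeed, each set $\{k:b_k>s\}$ is a union of runs of more than $q$ integers. Count their endpoints and integrate over $0<s<1$.

Let $\nu$ be piecewise linear with $\nu(t_k)=\eta b_k$, where $0<\eta<1$. Apply Lemma 4 on $G_n$ to $u=P_{16\lambda}v$, with $\lambda=\Gamma K_n$. Its hypothesis holds because $\mathcal N(u)\le\mathcal N_c<\mathcal N_*$.

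For large $\Gamma$, (ii) and (iii) give $\|\rho(t)\|_\infty\gtrsim N_k$ on $J_k$. By properties 1 and 2, uniformly in $q$,
$$\int_{J_k}\nu\|\rho\|_\infty^2\gtrsim\eta b_k,\qquad\int_{J_k}\nu^3\lesssim\eta^3b_k,\qquad\int_{J_k}\frac{\nu'^2}{\nu^3}\lesssim\frac{|b_{k+1}-b_k|}\eta .$$
By (ii), $\|u_z-i\xi_ku\|_2\lesssim R+\lambda\omega(R)$ on $J_k$, for every $R$. So the boundary term in Lemma 4 is $o(K_n)$ for fixed $\Gamma$.

The spectrum of $\sigma(\nu\,\cdot)$ lies in $(-\lambda,\lambda)$, so we may replace $e_i$ by $P_\lambda e_i$ in $\mathrm{Err}$. Since $\|j(t)\|_1\lesssim\lambda$, (10) gives $\int|\mathrm{Err}|\lesssim\lambda\mathcal A(\lambda)$.

Choose $\eta$ small and then $q$ large. By property 3, the integrals of $\nu^3$ and $\nu'^2/\nu^3$ are absorbed, up to a constant. By property 1,
$$K_n\le o(K_n)+C\,\Gamma K_n\,\mathcal A(\Gamma K_n),$$
with $C$ independent of $\Gamma$ and $n$. Thus $1\le C\Gamma\alpha(\Gamma)$, which contradicts (15). Theorem 2 is proved. ∎

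## 5. Proof of Theorems 1 and 3

### 5.1. Variational estimates and blow-up

Let $\kappa=-1$, and put $f_r=r^{1/2}f(y,rz)$. Apply the second inequality in (3) to $f_r$, with $r^2\|f_z\|_2^2=\mathcal N(f)/2$. This gives
$$\|f\|_6^6\le3\Big(\frac{\mathcal N(f)}{2S_*}\Big)^2\|f_z\|_2^2. \tag{16}$$
Applying (16) to $e^{-i\theta H}f$ and averaging gives $\mathcal N_*\ge2S_*$. Testing (3) on functions that concentrate at the origin gives $3S_*\le\|\nabla W\|_2^2$.

Put $\mathcal V(f)=\|f_z\|_2^2-\frac13\|f\|_6^6$, so that $2S=\mathcal N+\mathcal V$. By (16), $\mathcal V\ge0$ whenever $\mathcal N\le2S_*$. By (3),
$$\|f\|_B^2\le3S_*\quad\Longrightarrow\quad\|f\|_6^6\le\|f\|_B^2\le3S(f). \tag{17}$$
Now suppose $S(f)<S_*$. Then $\|f\|_B^2\ne3S_*$, so each of the following two cases is preserved by the flow.

*Case $\|f\|_B^2<3S_*$.* By (17), $S(tf)$ increases for $0\le t\le1$. So $\mathcal N(tf)$ never equals $2S_*$, since that would force $S(tf)\ge S_*$. Hence $\mathcal V(f)\ge0$ and
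$$\mathcal N(f)\le2S(f). \tag{18}$$

*Case $\|f\|_B^2>3S_*$.* We claim $\mathcal N(f)>2S_*$. Otherwise $\mathcal V(f)\ge0$, so $S(f_r)\le S(f)<S_*$ for $r\le1$. But $\|f_r\|_B^2=3S_*$ for some $r<1$, contradicting (17). Thus $\mathcal V(f)\le2(S(f)-S_*)<0$. The right side of (8) equals $8\mathcal V(u)$, so Theorem 3(2) follows.

*Remark.* Take $\mu=1$, and let $d$ be the action of Kawakami's ground state for (2). His extremizer property [14] says $\int p(f)\le(3d)^{-2}\|f\|_B^6$. The scaling argument above then gives $\mathcal N_*\ge2d$. Data in his set $\mathcal K^+$ have nonnegative energy and action below $d$, so they satisfy $\mathcal N<2d$. Theorem 2 therefore applies to all of $\mathcal K^+$.

For either sign of $\kappa$, and for $E<S_*$, define
$$\mathcal K(E)=\{f\in B:\ S(f)\le E,\ \|f\|_B^2\le3S_*\}.$$
This set is bounded and invariant under (1). Let $E_c>0$ be the supremum of those $E<S_*$ for which solutions in $\mathcal K(E)$ obey a uniform $Z$ bound. By the local theory and Lemma 1(a), it suffices to prove $E_c=S_*$.

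Suppose that $E_c<S_*$. From now on, a *unit interval* is one on which the $Z$ norm equals $1$.

### 5.2. Concentration on a unit interval

For $N_n>0$ and $x_n=(y_n,z_n)$, write $G_n\psi=N_n^{1/2}\psi(N_n(x-x_n))$.

**Lemma 7.** Let $u_n$ be solutions of (1), bounded in $L^\infty_tB$, with unit intervals $J_n$. Along a subsequence there are $t_n\in J_n$ and $\tau_n\lesssim|J_n|$ such that one of the following holds, with $\phi\ne0$.

- **(a)** $\tau_n=N_n^{-2}\to0$, and $G_n^{-1}u_n(t_n)\rightharpoonup\phi$ in $\dot H^1$.
- **(b)** $\tau_n=\lambda_n^2\to\infty$, and $g_n^{-1}u_n(t_n)\rightharpoonup\phi$ in $L^2_z\mathcal H^1$, for frames with scales $\lambda_n$ and frequencies $\xi_n\to\xi_\infty\in\mathbb R$.
- **(c)** $\tau_n=1$, and $u_n(t_n,y,z+z_n)\rightharpoonup\phi$ in $B$.

*Proof.* For dyadic $N\ge1$, let $\Pi_N=e^{-L/N^2}$. We have $|\Pi_Nf|\lesssim e^{\Delta/N^2}|f|$. Drop the index $n$ for the moment, and put
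$$a_N(t)=\|(\Pi_N-\Pi_{N/2})u(t)\|_\infty,\qquad\epsilon_M=\sup_{N>M}N^{-1/2}\|a_N\|_{L^\infty(J)} .$$
Write $\Pi_N-\Pi_{N/2}=e^{-L/(2N^2)}R_N$. The spectral theorem gives $\sum_NN^2\|R_Nf\|_2^2\lesssim\|f\|_B^2$. Since $F(u)$ is bounded in $L^1(J;B)$, Lemma 1(c) and Duhamel's formula give a splitting $a_N=a_N'+a_N''$ into nonnegative functions with
$$\|a_N'\|_2+\|a_N''\|_4\le N^{-1/2}c_N,\qquad\sum c_N^2\lesssim1 .$$
Expand the fourth power of $\sum a_N'$, and put the two lowest frequencies in $L^\infty$. This gives
$$\Big\|\sum_{N>M}a_N'\Big\|_4^4\lesssim\epsilon_M^2\sum_{N\le N'}(N/N')^{1/2}c_Nc_{N'}\lesssim\epsilon_M^2 .$$
Thus $\|(1-\Pi_M)u\|_{L^4_tL^\infty_x}\lesssim M^{-1/2}+\epsilon_M^{1/2}$. Also $\|\Pi_Mu(t)\|_\infty\lesssim M^{1/2}$. Interpolating with the $L^6_{t,z}L^\infty_y$ bound from Lemma 1(a), we get
$$\|(1-\Pi_M)u\|_{Z(J)}\lesssim\big(M^{-1/2}+\epsilon_M^{1/2}\big)^{2/5},\qquad\|\Pi_Mu\|_{Z(J)}\lesssim(M^2|J|)^{1/10}. \tag{19}$$

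Suppose that, along a subsequence, there are $t_n\in J_n$ and $N_n\to\infty$ with $N_n^{-2}\lesssim|J_n|$ and $a_{N_n}(t_n)\gtrsim N_n^{1/2}$. For suitable $x_n$, the integral of $|G_n^{-1}u_n(t_n)|$ against a fixed Gaussian is then bounded below. Rellich's theorem gives (a). This situation occurs if $|J_n|\to0$ along a subsequence: use (19) with $M\sim c|J_n|^{-1/2}$ and $c$ small.

In the remaining case, $|J_n|\gtrsim1$ and $\lim_M\limsup_n\epsilon_M=0$. By (19), $\|\Pi_Mu_n\|_{Z(J_n)}\ge\frac12$ for a fixed $M$ and all large $n$. Hence $\|u_n\|_{X_0(J_n)}\gtrsim1$, while the $X_1$ norms are bounded. Along a subsequence, Lemma 3 therefore applies to one Hermite coefficient of $e^{itH}u_n$. It gives $g_n^{-1}u_n(t_n)\rightharpoonup\phi\ne0$, with $\lambda_n^2\lesssim|J_n|$.

The functions $(i\xi_n+\lambda_n^{-1}\partial_z)g_n^{-1}u_n(t_n)$ are bounded in $L^2$. If $|\xi_n|+\lambda_n^{-1}$ were unbounded, dividing by it would give $(ic_1+c_2\partial_z)\phi=0$ with $(c_1,c_2)\ne0$. This is impossible. So we obtain (b) if $\lambda_n$ is unbounded, and (c) otherwise. ∎

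### 5.3. Removing radiation

**Proposition 8.** Let $u_n$ be solutions in $\mathcal K(E_n)$, with $E_n\to E_c$. Suppose $u_n$ has consecutive unit intervals $J_n^0,\dots,J_n^{m_n}$, where $m_n\to\infty$ and $|J_n^k|\ge c|J_n^0|$ for a fixed $c>0$. Then, along a subsequence,
$$|J_n^0|\sim|J_n^1|\sim1 .$$
Moreover, there are $t_n\in J_n^0$ and $z_n$ such that $u_n(t_n+t,y,z+z_n)\rightharpoonup U(t)$ for every $t\ge0$. Here $U$ is a solution in $\mathcal K(E_c)$ with $\|U\|_{Z([0,\infty))}=\infty$.

*Proof.* Apply Lemma 7 to $J_n^0$. For fixed $T>0$ put $s_n=t_n+T\tau_n$. The window $[t_n,s_n]$ meets only $O(1+T)$ of the unit intervals. So $u_n$ is bounded in all our Strichartz norms on this window, and its $Z$ norm after time $s_n$ tends to infinity.

We first show that the following statement is false.

> **(∗)** There is $\delta>0$ such that, for every $\eta>0$, there are $T$ and $h_n\in B$ satisfying, for large $n$,
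> $$2\operatorname{Re}\langle u_n(s_n),h_n\rangle_B-\|h_n\|_B^2\ge\delta,\qquad\|h_n\|_6+\|e^{-itL}h_n\|_{X([0,\infty))}\le\eta .$$

If (∗) holds, subtracting $h_n$ lowers $\|u_n(s_n)\|_B^2$ by at least $\delta$ and changes the potential energy by $O(\eta)$. So $u_n(s_n)-h_n\in\mathcal K(E_c-\delta/4)$ for small $\eta$ and large $n$. The solution with this datum is global, with an $X$ bound independent of $\eta$ and $n$. For small $\eta$, stability then bounds $u_n$ after time $s_n$, a contradiction.

**Case (a) implies (∗).** The bound on $\|yu_n(t_n)\|_2$ and $\phi\ne0$ show that $y_n/N_n$ is bounded. We may assume $|y_n|^2/N_n^2\to\gamma$. Define
$$\langle f,\psi\rangle_*=\int\nabla f\cdot\nabla\bar\psi+\gamma f\bar\psi .$$
Fatou's lemma gives $\|\phi\|_*<\infty$. If $G_n^{-1}f_n\rightharpoonup f$ in $\dot H^1$ and $\psi$ is Schwartz, rescaling gives
$$\langle f_n,G_n\psi\rangle_B\to\langle f,\psi\rangle_*. \tag{20}$$

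Let $\omega_n=(|y_n|^2+\mu)\tau_n$ and $U_n(t)=e^{i\omega_nt}G_n^{-1}u_n(t_n+\tau_nt)$. Then
$$i\partial_tU_n+\Delta U_n=\big(2N_n^{-3}\,y_n\cdot y+N_n^{-4}|y|^2\big)U_n+F(U_n).$$
The potential tends to zero locally uniformly. On each $[0,T]$, the sequence is bounded in $L^\infty_t\dot H^1\cap L^4_tL^\infty_x$. By Rellich and Arzelà–Ascoli, a subsequence converges in $C([0,T];L^5_{\rm loc})$ for every $T$. The limit solves $iU_t+\Delta U=F(U)$ with $U(0)=\phi$. Since $F(U)\in L^1_{\rm loc}\dot H^1$, it is the strong solution.

If $\kappa=-1$, we must check the hypotheses of (R2). Put $r_n=u_n(t_n)-G_n\psi$. Let $n\to\infty$, and then let $\psi\to\phi$ in $\|\cdot\|_*$. By (20) and Brezis–Lieb,
$$\|u_n(t_n)\|_B^2-\|r_n\|_B^2\to\|\phi\|_*^2,\qquad\|u_n(t_n)\|_6^6-\|r_n\|_6^6\to\|\phi\|_6^6 .$$
In particular $\|r_n\|_B^2\le3S_*$, so $S(r_n)\ge0$ by (17). It follows that $\|\nabla\phi\|_2^2\le3E_c$ and $\frac12\|\nabla\phi\|_2^2-\frac16\|\phi\|_6^6\le E_c$. Since $3E_c<\|\nabla W\|_2^2$, (R2) applies.

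By (R1) or (R2), $e^{-it\Delta}U(t)\to U_+$ in $\dot H^1$. Energy conservation gives $U_+\ne0$, so the distribution $(\gamma-\Delta)U_+$ is nonzero. Hence there is a Schwartz tensor product $\psi=\psi_1(y)\psi_2(z)$ with $\langle U_+,\psi\rangle_*\ne0$. After multiplying $\psi$ by a small complex constant,
$$2\delta:=2\operatorname{Re}\langle U_+,\psi\rangle_*-\|\psi\|_*^2>0 .$$
Take $h_n=e^{-i\omega_nT}G_ne^{iT\Delta}\psi$. By (20), the first inequality in (∗) holds for large $T$. Also $\|h_n\|_6=\|e^{iT\Delta}\psi\|_6\to0$ as $T\to\infty$.

Let $k_n(y)=N_n(e^{iT\Delta_y}\psi_1)(N_n(y-y_n))$ be the $y$-factor of $h_n$. For $n\ge n(T)$ we have $|k_n|_0\le C$ and $|k_n|_2\le CN_n^2$, with $C$ independent of $T$. These norms are preserved by $e^{-itH}$. Agmon's inequality $\|f\|_\infty^2\lesssim|f|_0|f|_2$ then gives $\|e^{-itH}k_n\|_\infty+|k_n|_1\lesssim N_n$. Rescaling the $z$-factor, we obtain
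$$\|e^{-itL}h_n\|_{X([0,\infty))}\lesssim\|e^{it\partial_z^2}\psi_2\|_{L^5([T,\infty);W^{1,10})}. \tag{21}$$
The right side tends to zero as $T\to\infty$. This proves (∗).

**Case (b) implies (∗).** Put
$$v_n(t)=e^{it\partial_z^2}g_n^{-1}e^{i\tau_ntL}u_n(t_n+\tau_nt).$$
This is $e^{i\tau_ntH}u_n(t_n+\tau_nt)$ after a Galilean transformation and a scaling in $z$. So $i\partial_tv_n+\partial_z^2v_n=F_{\tau_nt}(v_n)$. The right side is bounded in the scale-invariant space $L^1([0,T];L^2_z\mathcal H^1)$. By Lemma 2, $v_n(T)\rightharpoonup v(T)$, where $v$ solves (2) with datum $\phi$.

If $\kappa=-1$, (18) gives $\mathcal N(\phi)\le2E_c<\mathcal N_*$. For either sign, Theorem 2 gives $e^{-it\partial_z^2}v(t)\to v_+$, and $v_+\ne0$ by conservation of $\mathcal N$.

Now set $\langle f,\psi\rangle_*=\langle f,(H+\xi_\infty^2)\psi\rangle_{L^2}$. As before, choose $\psi=\psi_1(y)\psi_2(z)$ with $2\operatorname{Re}\langle v_+,\psi\rangle_*>\|\psi\|_*^2$, where $\psi_1$ is an eigenfunction of $H$ and $\psi_2$ is Schwartz. Take $h_n=e^{-i\tau_nTL}g_n\psi$. Since $g_n^{-1}Lg_n\psi\to(H+\xi_\infty^2)\psi$ in $L^2$,
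$$\langle u_n(s_n),h_n\rangle_B\to\langle e^{-iT\partial_z^2}v(T),\psi\rangle_*,\qquad\|h_n\|_B\to\|\psi\|_* .$$
Moreover $\|h_n\|_6\lesssim\lambda_n^{-1/3}$, and (21) again holds by scaling. This proves (∗).

**Case (c)** therefore holds, and $|J_n^0|\gtrsim1$. Translate so that $z_n=0$. The compactness argument of case (a), without rescaling, gives a solution $U$ of (1) on $[0,\infty)$ with $u_n(t_n+t)\rightharpoonup U(t)$. The Brezis–Lieb argument above, with $r_n=u_n(t_n)-\phi$, shows that $\phi\in\mathcal K(E_c)$.

Suppose $\|U\|_{Z([0,\infty))}<\infty$. Then $e^{itL}U(t)\to U_+\ne0$ in $B$. Take $h_n=e^{-iTL}U_+$. The first expression in (∗) tends to $\|U_+\|_B^2$ as $n\to\infty$ and then $T\to\infty$. The $X$ norm in (∗) tends to zero as $T\to\infty$. So does $\|h_n\|_6$ along a sequence of times $T$, because $e^{-itL}U_+\in L^4_tL^\infty_x\cap L^\infty_tL^2_x$. Thus (∗) holds, which is impossible.

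Hence $U$ has infinite $Z$ norm. By Fatou's lemma, there is a fixed $T$ with $\|u_n\|_{Z([t_n,t_n+T])}>2$ for large $n$. Therefore $1\lesssim c|J_n^0|\le|J_n^1|\le T$. ∎

### 5.4. Conclusion

By the definition of $E_c$, there are solutions in $\mathcal K(E_n)$, with $E_n\to E_c$, that have more and more consecutive unit intervals. Choose a shortest one for each $n$. After time reversal if necessary, Proposition 8 applies. It gives a solution $U$ in $\mathcal K(E_c)$ on $[0,\infty)$ with infinite $Z$ norm.

Partition $[0,\infty)$ into unit intervals $J_k$ of $U$, with lengths $\ell_k$. We apply Proposition 8 three more times, with $u_n=U$.

First take any sequence of blocks of consecutive intervals whose cardinalities tend to infinity. Apply the proposition to a shortest interval in each block, reversing time if necessary. The minimal lengths can tend neither to $0$ nor to $\infty$. Hence $\inf_k\ell_k>0$. Also, there are $m_0$ and $C_0$ such that any $m_0$ consecutive intervals include one of length at most $C_0$.

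Since $\inf\ell_k>0$, the proposition now applies to every sequence $J_{k_n}$ of bounded length. So for each $C$ there is $C'$ such that $\ell_k\le C$ implies $\ell_{k+1}\le C'$. Iterating at most $m_0$ times gives $\ell_k\sim1$ for all $k$.

Finally, apply Lemma 4 to $U$ on $[0,T]$ with the constant $\nu=T^{-1/3}$. When $\kappa=-1$, its hypothesis follows from (16) and (18). We obtain
$$\int_0^T\|U(t)\|_{L^\infty_zL^2_y}^4\,dt\lesssim T^{1/3}.$$
Since $\ell_k\sim1$, there are indices $k_n$ such that the $L^4_tL^\infty_zL^2_y$ norm of $U$ on $J_{k_n}+[0,1]$ tends to zero. Apply Proposition 8 to $J_{k_n}$. The resulting weak limit vanishes on $[0,1]$, so it vanishes identically. But its $Z$ norm is infinite.

This contradiction shows that $E_c=S_*$, and proves Theorems 1 and 3. ∎

## References

1. P. Antonelli, R. Carles, J. Drumond Silva, *Scattering for nonlinear Schrödinger equation under partial harmonic confinement*, Comm. Math. Phys. 334 (2015).
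2. A. Ardila, R. Carles, *Global dynamics below the ground states for NLS under partial harmonic confinement*, Commun. Math. Sci. 19 (2021).
3. J. Bourgain, *Global wellposedness of defocusing critical nonlinear Schrödinger equation in the radial case*, J. Amer. Math. Soc. 12 (1999).
4. R. Carles, S. Keraani, *On the role of quadratic oscillations in nonlinear Schrödinger equations II*, Trans. Amer. Math. Soc. 359 (2007).
5. X. Cheng, C.-Y. Guo, Z. Guo, X. Liao, J. Shen, *Scattering of the three-dimensional cubic nonlinear Schrödinger equation with partial harmonic potentials*, Anal. PDE 17 (2024).
6. X. Cheng, Z. Guo, Z. Zhao, *On scattering for the defocusing quintic nonlinear Schrödinger equation on the two-dimensional cylinder*, SIAM J. Math. Anal. 52 (2020).
7. P.-H. Chung, D. Han, *Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schrödinger equation*, arXiv:2610.10658.
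8. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global well-posedness and scattering for the energy-critical nonlinear Schrödinger equation in $\mathbb R^3$*, Ann. of Math. 167 (2008).
9. B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=1$*, Amer. J. Math. 138 (2016).
10. B. Dodson, *Global well-posedness and scattering for the mass critical nonlinear Schrödinger equation with mass below the mass of the ground state*, Adv. Math. 285 (2015).
11. B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the non-radial focusing NLS*, Math. Res. Lett. 25 (2018).
12. Z. Hani, B. Pausader, *On scattering for the quintic defocusing nonlinear Schrödinger equation on $\mathbb R\times\mathbb T^2$*, Comm. Pure Appl. Math. 67 (2014).
13. C. Jao, *The energy-critical quantum harmonic oscillator*, Comm. PDE 41 (2016).
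14. J. Kawakami, *Scattering and blow up for nonlinear Schrödinger equation with the averaged nonlinearity*, arXiv:2310.18731.
15. C. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case*, Invent. Math. 166 (2006).
16. R. Killip, M. Visan, *Nonlinear Schrödinger equations at critical regularity*, Clay Math. Proc. 17 (2013).
17. T. Liu, Z. Ma, Y. Song, J. Zheng, *Dynamics of focusing nonlinear Schrödinger equation with partial harmonic confinement in higher dimensions*, arXiv:2603.26372.
18. Z. Ma, Y. Song, R. Zhang, Z. Zhao, J. Zheng, *On scattering for two-dimensional quintic Schrödinger equation under partial harmonic confinement*, arXiv:2409.09789.
19. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
20. Q. Su, Z. Zhao, *Scattering below the ground state for the three-dimensional focusing energy-critical NLS*, arXiv:2609.30228.
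21. T. Tao, M. Visan, X. Zhang, *Minimal-mass blowup solutions of the mass-critical NLS*, Forum Math. 20 (2008).
22. J. Wang, *A new proof of global well-posedness for the mass-critical nonlinear Schrödinger equation and its extension to Hamiltonian systems*, arXiv:2611.41180.
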